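# A necessary and sufficient condition for bounded displacement of substitution tilings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Solomon's eigenvalue criterion decides whether a primitive substitution tiling of $\mathbb R^d$ is a bounded displacement of a lattice, except at the critical modulus $\lambda_1^{(d-1)/d}$. We give a necessary and sufficient condition with no exceptional case. It holds in every dimension, allows fractal tiles and arbitrary rotations, and does not require finite local complexity. When it fails, every bijection onto a lattice has displacement at least $c\sqrt{\log R}$ at radius $R$. We reduce the condition to a finite linear system for all tilings of finite local complexity, all polygonal substitutions of the plane, and all polytopal substitutions with finitely many orientations.

## 1. Introduction

### 1.1 Setting

The prototiles $T_1,\dots,T_n\subset\mathbb R^d$ are nonempty compact sets. Each is the closure of its interior and has Lebesgue-null boundary. A *substitution* with inflation $\xi>1$ is a family of finite decompositions with disjoint interiors
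$$T_j=\bigcup_{e\in\mathcal E_j}g_eT_{i(e)},\qquad g_e(x)=\xi^{-1}O_ex+c_e,\quad O_e\in O(d).$$

A *tile of level $m\in\mathbb Z$* is a pair $T=(j,g_T)$, where $j=j(T)$ is its type and $g_T$ is a similarity of ratio $\xi^m$ with orthogonal part $O_T$. We also write $T$ for the set $g_TT_j$. Its children are the tiles $(i(e),g_Tg_e)$, $e\in\mathcal E_j$, and $\mathcal D_m(T)$ is its set of $m$-th generation descendants.

A finite set of level-0 tiles is *legal* if it is contained in $\mathcal D_L(Q)$ for some tile $Q$ of level $L$. Fix a tiling $\tau$ of $\mathbb R^d$ whose finite subsets are all legal. Fix also a separated net $Y=\{y_T:T\in\tau\}$, with distinct points $y_T\in T$. We say that $Y$ is *BD to a lattice* if, for some $\beta>0$, there is a bijection $\phi:Y\to\beta^{-1/d}\mathbb Z^d$ with $\sup|\phi(y)-y|<\infty$.

A *weight* is a vector $w\in\mathbb C^n$, and $w(T)=w_{j(T)}$. Put
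$$(Mw)_j=\sum_{e\in\mathcal E_j}w_{i(e)}.$$
Thus $M$ is the transpose of the substitution matrix. We always assume that it is primitive. Its Perron eigenvalue is $\lambda_1=\xi^d$, with eigenvector $s=(|T_j|)_j$, the vector of volumes.

Let $W_\lambda$ be the generalized eigenspaces of $M$, and let $w_\lambda$ be the component of $w$ in $W_\lambda$. Set
$$W^<=\bigoplus_{|\lambda|<\xi^{d-1}}W_\lambda,\qquad W^\ge=\bigoplus_{\xi^{d-1}\le|\lambda|<\xi^d}W_\lambda .$$
Define $\alpha>0$ and $u$ by
$$\mathbf 1=(1,\dots,1)=\alpha s+u+u',\qquad u\in W^\ge,\quad u'\in W^<.$$

### 1.2 Previous results

Improving on [S11] and [ACG], Solomon [S14, Theorem 1.2] proved the following for tiles that are biLipschitz images of a ball. We state it in our notation.

- If $u=0$, then $Y$ is BD to a lattice.
- If $u_\lambda\ne0$ for some $|\lambda|>\xi^{d-1}$, or if some nonzero $u_\lambda$ is not an eigenvector, then it is not.

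In the remaining *critical case* he gave one example that is not BD to a lattice, and two that he could not decide. Frettlöh, Smilansky and Solomon [FSS] showed that both outcomes occur in the critical case, even for the same matrix and prototiles. So no condition on the matrix alone can settle it. See [SS] for a recent survey.

For $d=1$ the problem is that of bounded discrepancy. It was solved by Adamczewski [Ad], and coboundary formulations appear in [PS] and [BCE]. In higher dimensions, Kelly and Sadun [KS] reformulated bounded transport in terms of "well-balanced" cohomology classes and computed these for the chair tiling. To my knowledge, the critical case has remained open in every dimension $d\ge2$.

### 1.3 New results

Call a weight $w$ a *coboundary* if
$$w(T)=\sum_{T'\in\tau}f(T,T')\qquad\text{for all }T\in\tau,\tag{1}$$
where $f$ is a bounded, antisymmetric, isometry-invariant function on pairs of level-0 tiles that vanishes when $\operatorname{dist}(T,T')$ exceeds some constant. Let $\mathcal B$ be the space of coboundaries. For a bijection $\phi$ from $Y$ onto a lattice, put
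$$\operatorname{disp}_\phi(R)=\max\{|\phi(y)-y|:\ |y|\le R\text{ or }|\phi(y)|\le R\}.$$

**Theorem A.** *For every primitive substitution the following are equivalent:*

1. *$Y$ is BD to a lattice;*
2. *$u$ is a coboundary;*
3. *$\mathbf 1-\alpha s\in W^<+\mathcal B$.*

*If they fail, then every bijection $\phi:Y\to\beta^{-1/d}\mathbb Z^d$ satisfies*
$$\liminf_{R\to\infty}\frac{\operatorname{disp}_\phi(R)}{\sqrt{\log R}}>0 .$$

In other words, Solomon's strict inequality becomes necessary as well as sufficient once coboundaries are factored out.

For the tiles considered in [S14], the condition can be read from a single step of the substitution. Let $\sigma$ be $(d-1)$-dimensional Hausdorff measure. A *$\lambda$-flux* is a family of complex measures $\mu_j=h_j\,\sigma|_{\partial T_j}$, with $h_j$ bounded, such that
$$\lambda\mu_j=\sum_{e\in\mathcal E_j}(g_e)_*\mu_{i(e)}\qquad(1\le j\le n).\tag{2}$$
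Its *mass* is the weight $(\mu_j(1))_j$.

**Theorem B.** *Suppose the prototiles are biLipschitz images of a closed ball. Then $Y$ is BD to a lattice if and only if, for every $\lambda$ with $u_\lambda\neq0$, the number $\lambda/\xi^{d-1}$ is a root of unity and $u_\lambda$ is the mass of a $\lambda$-flux. In particular, it is necessary that $M^qu=\xi^{q(d-1)}u$ for some $q\ge1$.*

The last assertion is a condition on the matrix alone, and it strengthens both of Solomon's obstructions.

We say that $\tau$ has *finite local complexity* (FLC) if it has finitely many pairs of touching tiles up to isometry.

**Theorem C (finite tests).**

(i) *Suppose $\tau$ has FLC. Then $Y$ is BD to a lattice if and only if (1), with $w=u$, has an antisymmetric isometry-invariant solution supported on touching pairs. This is a finite linear system.*

(ii) *Suppose the prototiles are biLipschitz balls, and each $\partial T_j$ is covered by a finite set $\mathcal H_j$ of hyperplanes. FLC is not assumed. Suppose that either the $O_e$ generate a finite group of order $\kappa$, or $d=2$ and $\kappa=2$. Put*
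$$b=\max_j\#\mathcal E_j,\qquad p=\kappa\sum_j\#\mathcal H_j,\qquad K=b^{p^2}+\lceil\log_\xi b\rceil .$$
*Then $Y$ is BD to a lattice if and only if, for each $\lambda$ with $u_\lambda\ne0$, the following finite linear system is solvable. The unknowns are linear functionals $\mu_{j,H}$ on the polynomials of degree at most $K$ on the hyperplane $H$, with $\mu_{j,H}=0$ for $H\notin\mathcal H_j$. The equations are*
$$\sum_H\mu_{j,H}(1)=(u_\lambda)_j,\qquad \lambda\mu_{j,H}=\sum_{e\in\mathcal E_j}(g_e)_*\mu_{i(e),\,g_e^{-1}H}\quad\text{for all }j,H.\tag{3}$$

In particular, in case (ii) the problem is decidable when the data are algebraic numbers. Section 7 gives two applications: the two undecided examples of [S14], and a conjecture of [KS] for self-similar tilings. We do not claim a finite test outside the cases of Theorem C, nor that the rate $\sqrt{\log R}$ is optimal.

**Sources of the methods.** The gradient formulation in Section 2 is close to that of Sodin and Tsirelson [ST]. The distributions in Section 3 are analogues of the finitely additive measures of Bufetov and Solomyak [BS]. Using smooth test functions lets us reach the critical modulus. The multiscale test function in Section 4 follows the idea of Roth [R] and of Ajtai, Komlós and Tusnády [AKT]. Section 6 uses the cascade iteration for refinement equations and a zero estimate in the style of Mahler's method.

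**Notation.** We write $\langle\psi\rangle_A$ for the average of $\psi$ over $A$, and $\eta_r$ for a standard radial mollifier supported in $B(0,r)$. Constants $c,C>0$ may change from line to line. They never depend on levels, generations or radii.

## 2. Balanced weights

We use two elementary facts.

**(F1)** Every compact set $X$ lies in the interior of a tile $Q$, of arbitrarily high level $L$, such that $\mathcal D_L(Q)$ and $\tau$ have the same tiles meeting $X$.

To see this, apply legality to the tiles meeting a large ball around $X$. By primitivity every tile is the child of some tile, so the level can be raised.

**(F2)** For large $R$ there is $L\ge\log_\xi R-C$ such that $B(0,R)$ contains level-$L$ tiles $Q$ of all types with $\mathcal D_L(Q)\subset\tau$.

To see this, apply (F1) to the closed ball. Take a descendant containing $0$ whose diameter is less than, but comparable to, $R$. Then descend $r$ more generations, where $M^r>0$.

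For bounded sets $A,A'$ of positive measure and smooth $\psi$, we have
$$\langle\psi\rangle_A-\langle\psi\rangle_{A'}=\int F_{A,A'}\cdot\nabla\psi,\qquad |F_{A,A'}|\le\frac{2^d\operatorname{diam}(A\cup A')}{\min(|A|,|A'|)},\tag{4}$$
for a vector field $F_{A,A'}$ supported in the closed convex hull of $A\cup A'$. Indeed, average the identity
$$\psi(x)-\psi(x')=\int_0^1(x-x')\cdot\nabla\psi(tx+(1-t)x')\,dt$$
over $x\in A$ and $x'\in A'$. For each $t$, the law of $tx+(1-t)x'$ has density at most $2^d/\min(|A|,|A'|)$.

For a tile $Q$ of level $L$ and $0\le k\le L$, put
$$I_{Q,k}(w,\psi)=\sum_{S\in\mathcal D_{L-k}(Q)}w(S)\langle\psi\rangle_S .$$
Let $\|w\|_L$ be the least constant such that
$$|I_{Q,0}(w,\psi)|\le\|w\|_L\|\nabla\psi\|_1$$
for all $Q$ of level $L$ and all $\psi\in C_c^\infty(\operatorname{int}Q)$. This is a seminorm, nondecreasing in $L$. Since $\|\psi\|_1\le\operatorname{diam}(Q)\|\nabla\psi\|_1$, we have $\|w\|_L\le C\xi^L|w|$.

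Call $w$ *balanced* if $\sup_L\|w\|_L<\infty$. By (F1) and (F2), this is equivalent to
$$\Big|\sum_{T\in\tau}w(T)\langle\psi\rangle_T\Big|\le C\|\nabla\psi\|_1\qquad\text{for all }\psi\in C_c^\infty(\mathbb R^d).\tag{5}$$

**Lemma 1.**

(a) *Every weight in $W^<+\mathcal B$ is balanced.*

(b) *For every eigenvalue $\lambda$ and $L\ge n$, we have $\|w_\lambda\|_{L-n}\le C(\|w\|_L+|w|)$.*

(c) *$\|s\|_L\ge c\xi^L$.*

*Proof.* Let $S^*$ denote the parent of $S$ in $Q$. Then
$$I_{Q,k}(w,\psi)-I_{Q,k+1}(Mw,\psi)=\sum_{S\in\mathcal D_{L-k}(Q)}w(S)\big(\langle\psi\rangle_S-\langle\psi\rangle_{S^*}\big).\tag{6}$$
The supports of the fields $F_{S,S^*}$ have bounded overlap. By (4), the modulus of (6) is therefore at most $C\xi^{-k(d-1)}|w|\,\|\nabla\psi\|_1$.

Apply this to $M^kw$ and sum over $k<L$. Since $|\langle\psi\rangle_Q|\le C\xi^{-L(d-1)}\|\nabla\psi\|_1$, we obtain
$$\|w\|_L\le C\sum_{k=0}^L\xi^{-k(d-1)}|M^kw| .$$
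This is bounded for $w\in W^<$. For a coboundary,
$$\sum_Tw(T)\langle\psi\rangle_T=\tfrac12\sum_{T,T'}f(T,T')\big(\langle\psi\rangle_T-\langle\psi\rangle_{T'}\big),\tag{7}$$
and (4) gives (5). This proves (a).

The case $k=0$ of (6), rescaled by $\xi^{-1}$, gives $\|Mw\|_{L-1}\le C(\|w\|_L+|w|)$. Each spectral projection is a polynomial in $M$ of degree less than $n$, so (b) follows.

Finally $I_{Q,0}(s,\psi)=\int\psi$, and scaling gives (c). ∎

**Lemma 2.** *Let $\beta>0$ and $v=\mathbf 1-\beta s$.*

(a) *If $v$ is balanced, then $Y$ is BD to $\beta^{-1/d}\mathbb Z^d$.*

(b) *For every bijection $\phi:Y\to\beta^{-1/d}\mathbb Z^d$ and all large $R$, there is $L\ge\log_\xi R-C$ with $\|v\|_L\le C(1+\operatorname{disp}_\phi(R))$.*

*Proof.* (a) Laczkovich's theorem [L] says that the required bijection exists if and only if
$$\big|\#(Y\cap U)-\beta|U|\big|\le C\sigma(\partial U)$$
for all finite unions $U$ of unit lattice cubes. Apply (5) to $1_U*\eta_r$ and let $r\to0$. This gives
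$$\Big|\sum_{T\in\tau}\frac{|T\cap U|}{|T|}-\beta|U|\Big|\le C\sigma(\partial U).$$
The sum differs from $\#(Y\cap U)$ only because of tiles within bounded distance of $\partial U$. There are $O(\sigma(\partial U))$ of these.

(b) Put $\delta=1+\operatorname{disp}_\phi(R)$. By (F2), take $Q\subset B(0,R/2)$ of level $L$ and of any prescribed type. If $\delta\ge R/4$, the bound $\|v\|_L\le C\xi^L$ suffices.

Otherwise let $\psi\in C_c^\infty(\operatorname{int}Q)$ and $\tilde\psi=\psi*\eta_\delta$. Since $\|\psi-\tilde\psi\|_1\le\delta\|\nabla\psi\|_1$, replacing $\psi$ by $\tilde\psi$ changes the sum in (5) by at most $C\delta\|\nabla\psi\|_1$. Let $Z_T$ be the lattice cube of volume $1/\beta$ centred at $\phi(y_T)$. These cubes tile space, so
$$\sum_Tv(T)\langle\tilde\psi\rangle_T=\sum_T\big(\langle\tilde\psi\rangle_T-\langle\tilde\psi\rangle_{Z_T}\big).$$
In a nonzero term, $y_T$ or $\phi(y_T)$ lies in $B(0,R)$, so $T\cup Z_T\subset B(y_T,C\delta)$. That term has modulus at most $C\delta^{1-d}\int_{B(y_T,C\delta)}|\nabla\psi|$. Each point lies in $O(\delta^d)$ of these balls, so the total is at most $C\delta\|\nabla\psi\|_1$. ∎

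## 3. Limit distributions

The map $M$ is invertible on $W^\ge$, and
$$|M^{-m}w|\le C(m+1)^n\xi^{-m(d-1)}|w|\qquad(w\in W^\ge).\tag{8}$$
For $w\in W^\ge$ and a level-0 tile $T$, define
$$\nu^w_{T,m}(\varphi)=\sum_{S\in\mathcal D_m(T)}(M^{-m}w)(S)\,\langle\varphi\rangle_S .$$
This measure has total mass $w(T)$. At the critical modulus it need not converge as $m\to\infty$. The next proposition shows that the obstruction is a boundary term that cancels between neighbouring tiles.

**Proposition 3.** *There are $\theta<1$ and distributions $\Phi_T^w$, linear in $w\in W^\ge$, with the following properties.*

(a) *$\Phi^w_T$ is supported in $T$, $\Phi^w_T(1)=w(T)$, and $|\Phi_T^w(\varphi)|\le C|w|\|\varphi\|_{C^2}$. Moreover $\Phi^w_{gT}=g_*\Phi^w_T$ for every isometry $g$.*

(b) *If $P$ is legal and $\varphi$ is supported in the interior of $\bigcup P$, then*
$$\Big|\sum_{T\in P}\big(\Phi^w_T-\nu^w_{T,m}\big)(\varphi)\Big|\le C\,\#P\;\theta^m|w|\,\|\varphi\|_{C^2}.$$

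*Proof.* Normalize $|w|=\|\varphi\|_{C^2}=1$. For $q=(q_j)\in(\mathbb C^d)^n$, write $q(S)=O_Sq_{j(S)}$ and
$$J_{T,m}(q,\varphi)=\sum_{S\in\mathcal D_m(T)}\int_Sq(S)\cdot\nabla\varphi .$$

*Step 1: the increments.* Let $z_S$ be the barycentre of $S$. For a child $S'$ of $S\in\mathcal D_m(T)$, Taylor's formula gives
$$\langle\varphi\rangle_{S'}-\langle\varphi\rangle_S=(z_{S'}-z_S)\cdot\langle\nabla\varphi\rangle_S+O(\xi^{-2m}).$$
Multiply by $(M^{-m-1}w)(S')$ and sum over the $O(\xi^{md})$ tiles $S'$. By (8),
$$\nu^w_{T,m+1}(\varphi)-\nu^w_{T,m}(\varphi)=J_{T,m}(q^m,\varphi)+O\big((m+1)^n\xi^{-m}\big),\tag{9}$$
where
$$q^m_j=\frac{\xi^{m(d-1)}}{|T_j|}\sum_{e\in\mathcal E_j}(M^{-m-1}w)_{i(e)}\big(g_ez_{T_{i(e)}}-z_{T_j}\big)=O\big((m+1)^n\big).$$

*Step 2: an averaging operator.* Define a linear map $\Pi$ on $(\mathbb C^d)^n$ by
$$(\Pi q)(S)=\sum_{S'\in\mathcal D_1(S)}\frac{|S'|}{|S|}\,q(S').$$
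It does not increase the norm $\max_j|q_j|$. Hence $(\mathbb C^d)^n=V_0\oplus V_1$, where $\Pi^k\to0$ exponentially on $V_0$, and $V_1$ is spanned by eigenvectors with eigenvalues of modulus one.

Let $q\in V_0$ and $k=\lfloor m/2\rfloor$. Replacing $\nabla\varphi$ by its average on each tile of $\mathcal D_k(T)$ gives
$$J_{T,m}(q,\varphi)=J_{T,k}(\Pi^{m-k}q,\varphi)+O(\xi^{-k}|q|)=O(\theta_0^m|q|)\tag{10}$$
for some $\theta_0<1$.

Now let $\Pi q=\zeta q$ with $|\zeta|=1$. If $|q(S)|$ is maximal, strict convexity of the Hermitian ball forces $q(S')=\zeta q(S)$ for every child $S'$. So maximality passes to children, and by primitivity it holds for all types.

It follows by linearity that each $q\in V_1$ takes a single value on the descendants of a given generation of any tile. Since $\int\nabla\varphi=0$, for $P$ and $\varphi$ as in (b) we get
$$\sum_{T\in P}J_{T,m}(q,\varphi)=0\qquad(q\in V_1).\tag{11}$$

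*Step 3: the limit.* Let $\bar q^k$ be the $V_1$-component of $q^k$, and set
$$\Phi^w_T(\varphi)=\lim_{m\to\infty}\Big(\nu^w_{T,m}(\varphi)-\sum_{k<m}J_{T,k}(\bar q^k,\varphi)\Big).$$
By (9) and (10), the limit exists and convergence is exponentially fast. The properties in (a) hold uniformly for the approximants and pass to the limit. Part (b) follows from (11). ∎

Given distributions $\mu_j$ on $\mathbb R^d$, write $\mu_T=(g_T)_*\mu_{j(T)}$ for a tile $T$ of any level. Call the family *cancelling* if $\operatorname{supp}\mu_j\subset T_j$ and $\sum_{T\in\tau}\mu_T=0$.

**Lemma 4.** *The mass $(\mu_j(1))_j$ of a cancelling family is a coboundary. For any $\varepsilon>0$, the function $f$ in (1) can be chosen to vanish when $\operatorname{dist}(T,T')>\varepsilon$.*

*Proof.* Put $\chi_T=1_T*\eta_\varepsilon$ and
$$f(T,T')=\mu_T(\chi_{T'})-\mu_{T'}(\chi_T).$$
This is antisymmetric, isometry-invariant, and of the stated range. It is bounded because compactly supported distributions have finite order. Since $\sum_{T'\in\tau}\chi_{T'}=1$ and $\sum_{T'\in\tau}\mu_{T'}=0$, we get $\sum_{T'\in\tau}f(T,T')=\mu_T(1)$. ∎

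Define the $M$-invariant subspace
$$\mathcal N=\big\{w\in W^\ge:\ \Phi^{M^kw}_{T_j}\text{ vanishes on }\operatorname{int}T_j\text{ for all }j\text{ and all }k\ge0\big\}.$$

**Lemma 5.** *If $w\in\mathcal N$, then $(\Phi^w_{T_j})_j$ is cancelling. In particular, $\mathcal N\subset\mathcal B$.*

*Proof.* Given $\varphi\in C_c^\infty(\mathbb R^d)$, apply (F1) to its support to get $Q=(j,g)$ of level $L$. By definition,
$$\sum_{T\in\mathcal D_L(Q)}\nu^w_{T,m}(\varphi)=\nu^{M^Lw}_{T_j,\,m+L}(\varphi\circ g).$$
Let $m\to\infty$ and use Proposition 3(b) on both sides. We obtain $\sum_{T\in\tau}\Phi_T^w(\varphi)=\Phi^{M^Lw}_{T_j}(\varphi\circ g)=0$. ∎

## 4. Proof of Theorem A

If a limit distribution is nonzero inside a tile, it can be detected at every scale. The contributions of different scales are almost orthogonal, so they accumulate.

**Proposition 6.** *If $w\in W_\lambda\subset W^\ge$ and $w\notin\mathcal N$, then $\|w\|_L\ge c\sqrt L$ for all large $L$.*

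*Proof.* The vector $\lambda^{-m}M^mw$ is a polynomial in $m$. Since $w\notin\mathcal N$, there are $j$ and $\varphi\in C_c^\infty(\operatorname{int}T_j)$ for which the polynomial
$$\pi(m)=\lambda^{-m}\Phi_{T_j}^{M^mw}(\varphi)$$
is not identically zero. By Proposition 3(b),
$$a_m:=\sum_{S\in\mathcal D_m(T_j)}w(S)\langle\varphi\rangle_S=\nu^{M^mw}_{T_j,m}(\varphi)=\lambda^m\big(\pi(m)+o(1)\big).$$
Hence $|a_m|\ge c\xi^{m(d-1)}$ for all $m\ge m_0$.

Fix $r$ with $M^r>0$, and a tile $Q$ of level $L$. For $m_0\le m\le L-r$, put
$$\psi_m=\frac{\overline{a_m}}{|a_m|}\,\xi^m\sum_{\substack{T\in\mathcal D_{L-m}(Q)\\ j(T)=j}}\varphi\circ g_T^{-1}.$$
The sum has at least $c\xi^{(L-m)d}$ terms, with disjoint supports. Each contributes $\xi^m|a_m|$ to $I_{Q,0}(w,\psi_m)$. Therefore
$$I_{Q,0}(w,\psi_m)\ge c|Q|,\qquad\|\psi_m\|_\infty\le C\xi^m,\qquad\|\Delta\psi_m\|_\infty\le C\xi^{-m}.$$
For $m\le k$, integration by parts gives
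$$\Big|\int\nabla\psi_m\cdot\overline{\nabla\psi_k}\Big|=\Big|\int\psi_m\overline{\Delta\psi_k}\Big|\le C\xi^{m-k}|Q| .$$
So $\psi=\sum_m\psi_m$ satisfies $\|\nabla\psi\|_2^2\le CL|Q|$. By Cauchy–Schwarz, $\|\nabla\psi\|_1\le C\sqrt L\,|Q|$. On the other hand, $I_{Q,0}(w,\psi)\ge cL|Q|$ for large $L$. Dividing proves the claim. ∎

**Theorem 7.** *The space of balanced weights equals $W^<\oplus\mathcal N=W^<+\mathcal B$, and $\mathcal N=\mathcal B\cap W^\ge$. Every other weight $w$ satisfies $\|w\|_L\ge c\sqrt L$ for large $L$, with $c=c(w)>0$.*

*Proof.* By Lemmas 5 and 1(a), $W^<\oplus\mathcal N\subset W^<+\mathcal B$, and all these weights are balanced.

If $w\notin W^<\oplus\mathcal N$, then some component $w_\lambda$ is either a nonzero multiple of $s$ or lies in $W^\ge\setminus\mathcal N$. Lemma 1(c) or Proposition 6 gives $\|w_\lambda\|_L\ge c\sqrt L$ for large $L$. Lemma 1(b) transfers this bound to $w$.

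This identifies the balanced weights. It also gives $\mathcal B\cap W^\ge\subset(W^<\oplus\mathcal N)\cap W^\ge=\mathcal N$. ∎

*Proof of Theorem A.* By Lemma 2, $Y$ is BD to a lattice if and only if $\mathbf 1-\beta s$ is balanced for some $\beta>0$. By Theorem 7, this weight is balanced exactly when $\beta=\alpha$ and $u\in\mathcal N$. The same theorem shows that $u\in\mathcal N$ is equivalent to each of conditions 2 and 3.

If $u\notin\mathcal N$, then for each $\beta$ we have $\|\mathbf 1-\beta s\|_L\ge c\sqrt L$ for large $L$. Lemma 2(b) gives the displacement bound. ∎

## 5. Proof of Theorem B

**Lemma 8.** *Let $\lambda\neq0$. Any solution of (2) by distributions with compact, nowhere dense supports is cancelling.*

*Proof.* Iterating (2) gives
$$\lambda^m\mu_j=\sum_{S\in\mathcal D_m(T_j)}\mu_S.\tag{12}$$
So $\operatorname{supp}\mu_j$ lies within $C\xi^{-m}$ of $T_j$ for every $m$, and hence in $T_j$.

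Some open ball in $T_1$ misses $\operatorname{supp}\mu_1$. It contains descendants $S$ of $T_1$ of all types. On the interior of such an $S$, equation (12) reads $0=\mu_S$. Thus every $\mu_j$ vanishes on $\operatorname{int}T_j$.

Consequently $\sum_{T\in\mathcal D_L(Q)}\mu_T=\lambda^L\mu_Q$ vanishes on $\operatorname{int}Q$ for every $Q$ of level $L$. Now apply (F1). ∎

Lemmas 8 and 4 show that the mass of a flux is a coboundary. With Theorem A, this proves sufficiency in Theorem B.

For necessity, suppose $Y$ is BD to a lattice and $w=u_\lambda\ne0$. Then $w\in\mathcal N$, because $u\in\mathcal N$ and $\mathcal N$ is $M$-invariant.

**Step 1: construction of the flux.** Put
$$\Psi_{j,m}=\sum_{S\in\mathcal D_m(T_j)}(g_S)_*\Phi^w_{T_{j(S)}} .$$
Then
$$\Psi_{j,m}(1)=(M^mw)_j,\qquad\Psi_{j,m+1}=\sum_{e\in\mathcal E_j}(g_e)_*\Psi_{i(e),m}.$$
By (F2), a similar copy of $\mathcal D_m(T_j)$ occurs in $\tau$. Lemma 5 therefore shows that $\Psi_{j,m}$ is supported on $\partial T_j$.

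Choose smooth cutoffs $\chi_m$ equal to 1 near $\partial T_j$, supported within $2\xi^{-m}$ of it, and with $k$-th derivatives $O(\xi^{km})$ for $k\le2$. Let $\varphi$ be smooth and supported in a ball of radius $r$. Then $\Psi_{j,m}(\varphi)=\Psi_{j,m}(\chi_m\varphi)$.

The set $\partial T_j$ is a biLipschitz image of a sphere. So for large $m$, at most $C(r\xi^m)^{d-1}$ tiles $S\in\mathcal D_m(T_j)$ meet $\operatorname{supp}(\chi_m\varphi)$. Uniformly in $S$, we have $\|(\chi_m\varphi)\circ g_S\|_{C^2}\le C\|\varphi\|_\infty+o(1)$. Proposition 3(a) now gives
$$\limsup_{m\to\infty}\xi^{-m(d-1)}|\Psi_{j,m}(\varphi)|\le Cr^{d-1}\|\varphi\|_\infty.\tag{13}$$
Taking $\varphi=1$ near $T_j$ yields $|M^mw|=O(\xi^{m(d-1)})$. Hence $|\lambda|=\xi^{d-1}$ and $Mw=\lambda w$.

Fix a Banach limit and put $\mu_j(\varphi)=\operatorname{LIM}_m\lambda^{-m}\Psi_{j,m}(\varphi)$. By (13), $\mu_j$ is a measure on $\partial T_j$ with $|\mu_j|(B(x,r))\le Cr^{d-1}$ for all balls. Thus $\mu_j=h_j\sigma|_{\partial T_j}$ with $h_j$ bounded. Its mass is $w_j$, and shift invariance of the Banach limit gives (2).

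**Step 2: each tile has Lebesgue density $1/2$ at $\sigma$-almost every boundary point.** Let $G$ be a biLipschitz map from a cube onto $T_j$. By invariance of domain, it maps boundary onto boundary. By Rademacher's theorem, its restriction to a facet is differentiable at almost every relative interior point $z$.

Any sequence of blow-ups of $G$ at such a point has a locally uniformly convergent subsequence. The limit is a biLipschitz embedding of a closed half-space, and it maps the boundary linearly onto a hyperplane $H$. The image of the open half-space is connected, open, and relatively closed in $\mathbb R^d\setminus H$. It is therefore one side of $H$.

Along this subsequence, the blow-ups of $T_j$ and $\partial T_j$ converge locally in Hausdorff distance to a half-space and its boundary. So the density of $T_j$ at $G(z)$ is $1/2$.

**Step 3: $\zeta=\lambda/\xi^{d-1}$ is a root of unity.** By Step 2, almost every $x\in\partial T_j$ lies in exactly one $S\in\mathcal D_m(T_j)$. Comparing densities in (12) gives
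$$h_{j(S)}(g_S^{-1}x)=\zeta^mh_j(x).\tag{14}$$

Since $w\neq0$, some $h_j$ has a Lebesgue point $x_0$, with respect to $\sigma|_{\partial T_j}$, with value $a\ne0$. Fix $\varepsilon>0$. For all large $m$, the set
$$\{x\in\partial T_j\cap B(x_0,\xi^{-m}):\ |h_j(x)-a|<\varepsilon\}$$
has measure at least $c\xi^{-m(d-1)}$, with $c$ independent of $\varepsilon$. It meets a bounded number of tiles of $\mathcal D_m(T_j)$. Take the tile containing the largest part of it, rescale, and apply (14). For all large $m$ we get
$$\sum_i\sigma\{x\in\partial T_i:\ |h_i(x)-\zeta^ma|<\varepsilon\}\ge c_0,$$
where $c_0>0$ is independent of $\varepsilon$.

Suppose $1,\zeta,\dots,\zeta^{q-1}$ are distinct. For small $\varepsilon$, these sets are disjoint for any $q$ consecutive values of $m$. Hence $qc_0\le\sum_i\sigma(\partial T_i)$. This bounds $q$, so $\zeta$ has finite order. ∎

## 6. Proof of Theorem C

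**Part (i).** Two tiles of $\tau$ within distance 1 are joined by a chain of touching tiles of bounded length. By FLC they have finitely many possible relative positions. So there is $\varepsilon>0$ such that tiles within distance $\varepsilon$ touch.

If $Y$ is BD to a lattice, then $u\in\mathcal N$, and Lemmas 5 and 4 give a solution supported on touching pairs. The converse follows from Theorem A.

The system has one unknown for each class of ordered touching pairs. Besides antisymmetry, it has one equation for each class of a tile together with its neighbours. Both sets of classes are finite. ∎

Part (ii) rests on the following lemma, which shows that finitely many moments suffice.

**Lemma 9.** *Let $A(t)$ be a square matrix of size at most $p$, and let $G_0(t)$ have the same number of columns. Suppose each row of either matrix is a sum of at most $b$ terms $e^{ct}\mathbf e_i$, with $c\in\mathbb R$ and $\mathbf e_i$ a standard basis row. Let $|\lambda|\ge1$, and let $y(t)$ be a vector of power series with*
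$$\lambda y(\xi t)=A(t)y(t).$$
*If $G_0y=O(t^{K+1})$, where $K=b^{p^2}+\lceil\log_\xi b\rceil$, then $G_0y=0$.*

*Proof.* Put $G_{k+1}(t)=G_k(\xi t)A(t)$. Then $(G_{k+1}y)(t)=\lambda(G_ky)(\xi t)$, so $G_ky=O(t^{K+1})$ for all $k$.

Let $V$ be the span over $\mathbb C((t))$ of the rows of all the $G_k$. It is invariant under the semilinear map $a(t)\mapsto a(\xi t)A(t)$. Once some $G_k$ adds nothing to the span of its predecessors, no later one does. So the rows of $G_0,\dots,G_{p-1}$ span $V$.

We may assume $V\ne0$. Choose a basis among these rows and arrange it as a matrix $G$. Each row of $G$ has at most $b^p$ terms. Hence a nonzero maximal minor of $G$ is a linear combination of at most $b^{p^2}$ exponentials. By the Vandermonde determinant, it vanishes at $0$ to order less than $b^{p^2}$.

By the Smith normal form over $\mathbb C[[t]]$, we can write $G=UG'$, where $U$ is square and $G'$ has a right inverse over $\mathbb C[[t]]$. The determinant of $U$ divides the minor above. So
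$$z:=G'y=U^{-1}Gy$$
vanishes to order greater than $\log_\xi b$.

Invariance of $V$ gives $G'(\xi t)A(t)=A'(t)G'(t)$ for some matrix $A'$. Multiplying by the right inverse shows that $A'$ has entries in $\mathbb C[[t]]$. Since $G'(0)$ is surjective, every eigenvalue of $A'(0)$ is an eigenvalue of $A(0)$. These have modulus at most $b$, because $A(0)$ is nonnegative with row sums at most $b$.

Finally, $\lambda z(\xi t)=A'(t)z(t)$. If $z\neq0$ had order $k$, its leading coefficient would be an eigenvector of $A'(0)$ with eigenvalue $\lambda\xi^k$, of modulus greater than $b$. So $z=0$. The rows of $G'$ span $V$, and hence $G_0y=0$. ∎

**Part (ii), necessity.** Take the flux given by Theorem B and put $\mu_{j,H}=\mu_j|_H$. Distinct hyperplanes meet in $\sigma$-null sets. So these restrictions vanish for $H\notin\mathcal H_j$, add up to $\mu_j$, and satisfy (3).

**Part (ii), sufficiency.** Represent a solution of (3) by finitely supported measures $\mu^0_{j,H}$ on $H\in\mathcal H_j$. This is possible because point evaluations span the dual of the space of polynomials of degree at most $K$.

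On families indexed by the pairs $(j,H)$ with $H\in\mathcal H_j$, and extended by zero to other pairs, define
$$(\mathcal R\mu)_{j,H}=\lambda^{-1}\sum_{e\in\mathcal E_j}(g_e)_*\mu_{i(e),g_e^{-1}H}\qquad(H\in\mathcal H_j).$$
By (3), the components of $\Theta=\mathcal R\mu^0-\mu^0$ annihilate polynomials of degree at most $K$.

Each component of $\mathcal R^m\Theta$ is $\lambda^{-m}$ times a sum of at most $b^m$ copies of components of $\Theta$. These copies are contracted by $\xi^{-m}$ and supported in a fixed ball. By Taylor's formula, the value of such a component on $\varphi$ is
$$O\big(b^m\xi^{-m(K+1)}\|\varphi\|_{C^{K+1}}\big),$$
which is summable in $m$. So $\mathcal R^m\mu^0$ converges to a family $\mu$ of compactly supported distributions on the hyperplanes. It satisfies $\mathcal R\mu=\mu$, and it has the same moments as $\mu^0$ up to degree $K$.

It remains to treat the hyperplanes $H\notin\mathcal H_j$. For these, put
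$$\gamma_{j,H}=\sum_{e\in\mathcal E_j}(g_e)_*\mu_{i(e),g_e^{-1}H}.$$
Only finitely many of these sums have a nonzero term. By (3), their moments vanish up to degree $K$. We claim that $\gamma_{j,H}=0$.

If the $O_e$ generate a finite group $\Gamma$, fix any $\omega_0\in\mathbb R^d$ and let $\Omega_H=\Gamma\omega_0$. In the planar case, let $\Omega_H$ consist of the two unit vectors parallel to $H$. In both cases $O_e^{-1}\Omega_H=\Omega_{g_e^{-1}H}$.

Let $y(t)$ be the vector of the entire functions $\mu_{j,H}(e^{t\omega\cdot x})$, for $H\in\mathcal H_j$ and $\omega\in\Omega_H$. It has at most $p$ entries. For any compactly supported distribution $\rho$,
$$((g_e)_*\rho)(e^{\xi t\omega\cdot x})=e^{\xi t\omega\cdot c_e}\,\rho\big(e^{t(O_e^{-1}\omega)\cdot x}\big).$$
So $\mathcal R\mu=\mu$ gives $\lambda y(\xi t)=A(t)y(t)$, and the functions $\gamma_{j,H}(e^{\xi t\omega\cdot x})$, $\omega\in\Omega_H$, form a vector $G_0(t)y(t)$. Here $A$ and $G_0$ are as in Lemma 9. The vanishing moments give $G_0y=O(t^{K+1})$, so $G_0y=0$.

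Take $t$ imaginary, and in the first case let $\omega_0$ vary. The Fourier transform of $\gamma_{j,H}$ on $H$ then vanishes, which proves the claim.

Summing over $H$, the distributions $\mu_j=\sum_H\mu_{j,H}$ satisfy (2). They have compact, nowhere dense supports and mass $u_\lambda$. Lemmas 8 and 4 give $u_\lambda\in\mathcal B$ for each $\lambda$, and Theorem A finishes the proof. ∎

## 7. Applications

### 7.1 Solomon's undecided examples

Examples 5.2 and 5.3 of [S14] (corrected arXiv version) use the bars $T_j=[0,j]\times[0,1]$, $1\le j\le4$, with $\xi=3$. Their pictures do not mark orientations. We read the squares and horizontal bars as translates of the prototiles. The vertical bars may be placed by any isometries.

**Corollary D.** *With this convention, neither example is BD to a lattice.*

*Proof.* The matrices $M$ are, respectively,
$$\begin{pmatrix}4&1&1&0\\3&4&1&1\\1&5&4&1\\3&5&1&5\end{pmatrix},\qquad\begin{pmatrix}4&1&1&0\\5&3&1&1\\1&4&6&0\\7&1&1&6\end{pmatrix}.$$
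The decompositions of $\mathbf 1$ into eigenvectors with eigenvalues $9,3,2$ are, respectively,
$$\mathbf 1=\tfrac{10}{21}(1,2,3,4)+\tfrac13(2,1,-3,-4)-\tfrac17(1,2,-4,-3),$$
$$\mathbf 1=\tfrac12(1,2,3,4)+\tfrac12(1,2,-3,-2)-(0,1,-1,0).$$
In both cases $u$ is the middle term, and $u(T_1)\ne0$.

Suppose $u$ were the mass of a flux. Let $l_j,r_j,t_j,b_j$ be its masses on the left, right, top and bottom sides of $T_j$. By (2), the masses of two children on a common full side add up to zero.

In both examples the subdivision of $T_1$ has one square directly above another, so $t_1+b_1=0$. In Example 5.3 it also has two squares side by side, so $l_1+r_1=0$. In Example 5.2 the top row of the subdivision of $T_2$ has types $1,2,2,1$, so $r_1=-l_2=r_2=-l_1$.

In both cases $u(T_1)=l_1+r_1+t_1+b_1=0$, a contradiction. Theorem B gives the result. ∎

### 7.2 The Kelly–Sadun conjecture for self-similar tilings

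A cochain or field is *strongly pattern-equivariant* (PE) if its values are determined, up to translation, by the tiling within a fixed distance. It is *weakly PE* if it is a uniform limit of strongly PE ones. A strongly PE $d$-cochain $a$ is *well-balanced* if $|a(P)|\le C\sigma(\partial P)$ for every finite union of tiles $P$.

Kelly and Sadun [KS] conjectured that, on a repetitive FLC tiling, every well-balanced cochain is the cellular coboundary of a weakly PE cochain. They proved this for $d=1$ and for canonical codimension-one cut-and-project tilings. They deferred substitution tilings to a later paper, which to my knowledge has not appeared.

**Corollary E.** *The conjecture holds for nonperiodic FLC primitive substitution tilings by convex polytopes meeting face to face, with all $O_e=I$.*

*Proof.* Label each tile by its surroundings to a sufficiently large radius. This standard collaring gives a primitive substitution for which $a$ is a weight.

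For real $\psi\in C_c^\infty$, apply the well-balanced inequality to the sets $\{T:\pm\langle\psi\rangle_T>t\}$ and integrate over $t>0$. With (4), this gives
$$\Big|\sum_Ta(T)\langle\psi\rangle_T\Big|\le C\sum_{T,T'\text{ adjacent}}|\langle\psi\rangle_T-\langle\psi\rangle_{T'}|\le C\|\nabla\psi\|_1 .$$
So $a$ is balanced. By Theorem 7, $a=w+w'$, where $w$ satisfies (1) for some $f$, and $w'\in W^<$.

By Solomyak's unique composition theorem [So], a nonperiodic FLC primitive substitution tiling groups uniquely into tilings $\tau_k$ of each level $k$, and each $\tau_k$ is locally determined by $\tau$. Put
$$F=\tfrac12\sum_{T,T'\in\tau}f(T,T')F_{T,T'}+\sum_{k\ge0}\sum_{S\in\tau_k}(M^kw')(S)\,F_{S,S^*}.$$
The first sum and each term of the series in $k$ are strongly PE. By (4), the series converges uniformly. By (7) and the telescoping in (6),
$$-\operatorname{div}F=\rho:=\sum_{T\in\tau}a(T)\frac{1_T}{|T|}.$$

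The integrals of the normal component of $-F*\eta_1$ over the faces form a weakly PE cochain. Its cellular coboundary is $a'(T)=\int_T\rho*\eta_1$.

The cochain $a'$ is obtained from $a$ by moving the amount $a(T)\langle1_{T'}*\eta_1\rangle_T$ from each tile $T$ to each nearby tile $T'$. Route these amounts along locally chosen chains of face-adjacent tiles. This writes $a-a'$ as the cellular coboundary of a strongly PE cochain. Adding the two cochains and taking real parts completes the proof. ∎
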